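# Exact moderate deviations for the renormalized self-intersection local time of planar random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bass, Chen and Rosen found the logarithmic asymptotics of the upper tail of the renormalized self-intersection local time of a planar random walk. Under the same hypotheses and in the same range, we determine the probability itself up to a factor $1+o(1)$. With slightly more than two moments we obtain a universal formula with a polynomial prefactor. With four moments we also find the first non-universal correction. We deduce the exact tail for planar Brownian motion and show that its critical exponential moment is infinite.

## 1. Results

Let $S_n$ be a symmetric, strongly aperiodic random walk on $\mathbb Z^2$ with finite covariance matrix $\Gamma$. Put
$$\xi=\Gamma^{-1/2}S_1,\qquad B_n=\sum_{1\le j<k\le n}1\{S_j=S_k\},\qquad G_n=\frac{\sqrt{\det\Gamma}}{n}\,(B_n-\mathbb EB_n).$$
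Let $Q$ be the positive, radial, decaying solution of $\Delta Q-Q+Q^3=0$ on $\mathbb R^2$, and set
$$\zeta=\tfrac12\|Q\|_2^2\approx5.8504,\qquad \phi=Q/\|Q\|_2,\qquad V=\tfrac12Q^2=\zeta\phi^2 .$$
Then $\zeta=\kappa(2,2)^{-4}$, where $\kappa(2,2)$ is the Gagliardo–Nirenberg constant.

**Previous results.** The main theorem of Bass, Chen and Rosen [BCR, Theorem 1.1] states that
$$\mathbb P(G_n\ge t)=e^{-\zeta t+o(t)}\qquad\text{if } t=t_n\to\infty,\ t=o(n).\tag{1.1}$$
The variables $G_n$ converge in law to the renormalized self-intersection local time $\gamma$ of planar Brownian motion on $[0,1]$ [LG1, R]. Le Gall [LG2] showed that $\gamma$ has a critical exponential moment. Bass and Chen [BC] proved (1.1) for $\gamma$, which decides whether $\mathbb Ee^{s\gamma}<\infty$ for every $s>0$ except $s=\zeta$.

The later results I know on such tails are also on the logarithmic scale. See [C, Kö, La], the Brownian bridge case in [M], and the recent work [P] on conditioned occupation measures. To my knowledge the error $e^{o(t)}$ in (1.1) has not been improved, even for $\gamma$.

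**New results.** The universal constant $C_*\in(0,\infty)$ below is given explicitly in (2.1).

**Theorem 1.** *Let $0\le\alpha\le1$ and $\mathbb E|S_1|^{2+2\alpha}<\infty$. If $t\to\infty$ and $t=o(n)$, then*
$$\mathbb P(G_n\ge t)=(1+o(1))\,C_*\,t^{\frac12-\frac{\zeta}{2\pi}}\exp\Big\{-\zeta t+(\varkappa_\alpha+o(1))\frac{t^{1+\alpha}}{n^\alpha}\Big\},$$
*where $\varkappa_\alpha=0$ for $\alpha<1$ and $\varkappa_1=\frac{\zeta}{32}\,(\mathbb E|\xi|^4-8)\,\|\Delta Q\|_2^2$.*

The case $\alpha=0$ is (1.1). The exponent $\frac12-\frac\zeta{2\pi}$ is about $-0.431$. With four moments, the universal formula $\mathbb P(G_n\ge t)\sim C_*t^{1/2-\zeta/2\pi}e^{-\zeta t}$ holds for $t=o(\sqrt n)$. It fails at $t\asymp\sqrt n$ unless $\mathbb E|\xi|^4=8$.

Theorem 1 follows from an exact equivalent that needs only finite variance. For $h>0$ and $z\in[0,1]^2$, let $\Lambda=\sqrt h\,\Gamma^{-1/2}(\mathbb Z^2+z)$. Give each site the mass $v=h/\sqrt{\det\Gamma}$, and let $\langle f,g\rangle=\int fg$. Let $P$ be the transition operator of the walk on $\Lambda$ with steps $\sqrt h\,\xi$.

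For real $W$ uniformly close to $V$, let $e^{h\lambda_h(W)}$ be the top eigenvalue of
$$\mathsf T_W=e^{hW/2}Pe^{hW/2}$$
on $L^2(\Lambda)$. Let $\rho_h(W)$ be the square of the normalized eigenfunction. Lemma 6 shows that, for small $h$, the system
$$\rho=\rho_h(W),\qquad W=\beta\rho+\theta\cdot\nabla V,\qquad \zeta\langle\rho,\rho\rangle=1,\qquad\langle\rho,\nabla V\rangle=0\tag{1.2}$$
has a unique solution $(W,\beta,\theta)\in L^\infty(\Lambda)\times\mathbb R\times\mathbb R^2$ near $(V,\zeta,0)$. Its cost
$$\mathcal I_h(z)=\langle\rho,W\rangle-\lambda_h(W)$$
tends to $\frac12$ as $h\to0$, uniformly in $z$.

**Theorem 2.** *Assume only finite variance. Let $t\to\infty$ and $t=o(n)$, and put*
$$\mathfrak s=\sqrt{\det\Gamma}\sum_{n/t<k\le n}\mathbb P(S_k=0),\qquad T=2\zeta(t+\mathfrak s),\qquad h=T/n .$$
*Then*
$$\mathbb P(G_n\ge t)\sim C_*\sqrt t\int_{[0,1]^2}e^{-T\mathcal I_h(z)}\,dz .$$

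**Corollary 3.** *As $t\to\infty$, $\mathbb P(\gamma\ge t)\sim C_*t^{\frac12-\frac\zeta{2\pi}}e^{-\zeta t}$. Moreover $\mathbb Ee^{\zeta\gamma}=\infty$, and $\mathbb Ee^{s\gamma}\sim C'(\zeta-s)^{-(\frac32-\frac\zeta{2\pi})}$ as $s\uparrow\zeta$, for some $C'\in(0,\infty)$.*

The lower tail and the critical point of the lattice polymer, also discussed in [BCR], are not treated here.

**Method and credit.** We tilt the walk by $W$ and apply Laplace's method. For smooth functionals of uniformly ergodic processes, this method is developed in [BDT, KL]. Here the functional needs renormalization, the state space is not compact, and the Hessian has three zero modes.

The treatment of zero modes follows the collective-coordinate method of physics, used non-rigorously by Brézin and Parisi [BP] for the related white-noise density of states. We also use Kac's moment formula, the dyadic decomposition of Varadhan and Le Gall, the Nagaev–Guivarc'h spectral method, and Donsker–Varadhan test functions. The main new estimate is Proposition 11.

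## 2. Quoted results and the constant

We use analytic perturbation theory [Ka] and the following four results.

**(A)** The local limit theorem [S, P7.9]:
$$\sup_x\big|k\sqrt{\det\Gamma}\,\mathbb P(S_k=x)-(2\pi)^{-1}e^{-x\cdot\Gamma^{-1}x/2k}\big|\to0.$$
If a moment of order greater than 2 is finite, the error at $x=0$ is $O(k^{-c})$; see the proof of [BCR, Lemma 2.4].

**(B)** [BCR, Lemma 2.3]: $\sup_n\mathbb Ee^{c|G_n|}<\infty$ for some $c>0$.

**(C)** Let $T\to\infty$ and $h=T/n\to0$. Let $L$ be the empirical probability measure of the points $\sqrt h\,\Gamma^{-1/2}S_k$, $1\le k\le n$. There is a symmetric Schwartz probability density $\vartheta$ such that, with $\vartheta_r=r^{-2}\vartheta(\cdot/r)$ and for every $\varepsilon>0$,
$$\lim_{r\to0}\limsup_{n}\frac1T\log\mathbb P\Big(\big|G_n/T-\tfrac12\|\vartheta_r*L\|_2^2\big|>\varepsilon\Big)=-\infty .$$
This is [BCR, Theorem 3.1], rescaled and combined with Chebyshev's inequality. The lattice sum there equals an integral because the mollifier is band-limited.

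**(D)** Facts about the ground state [W1, W2, Kw, Li].

- $Q$ is Schwartz, $\|\nabla\phi\|_2=1$ and $\zeta\|\phi\|_4^4=1$.
- $\zeta\|f\|_4^4\le\|f\|_2^2\|\nabla f\|_2^2$ for all $f\in H^1(\mathbb R^2)$.
- If $f_k\ge0$, $\|f_k\|_2\le1$, $\limsup\|\nabla f_k\|_2\le1$ and $\liminf\zeta\|f_k\|_4^4\ge1$, then suitable translates of $f_k$ converge to $\phi$ in $H^1$.
- The operator $L_+=-\Delta+1-3Q^2$ is nonnegative on $Q^\perp$, and its kernel is spanned by $\partial_1Q$ and $\partial_2Q$.

Let $H=-\frac12\Delta+\frac12-V$. This operator is nonnegative, has kernel $\mathbb RQ$, and has a spectral gap. Let $H^{-1}$ be its inverse on $Q^\perp$, extended by zero on $Q$. Put
$$\mathcal K=QH^{-1}Q,\qquad Q_1=Q+x\cdot\nabla Q,\qquad \mathbf f=(V,\partial_1V,\partial_2V).$$
Let $\Sigma$ be the real span of the components of $\mathbf f$.

**Lemma 4.** *The operator $\mathcal K$ is Hilbert–Schmidt on $L^2(\mathbb R^2)$. It has an orthonormal basis of Schwartz eigenfunctions $e_j$, with eigenvalues $1=\mu_1=\mu_2=\mu_3>\mu_4\ge\dots>0$. One can take $e_1,e_2,e_3$ to be positive multiples of $\partial_1V,\partial_2V,QQ_1$. Moreover,*
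$$q:=\sup\{\langle f,\mathcal Kf\rangle: f\perp\Sigma,\ \|f\|_2\le1\}<1 .$$

*Proof.* The operator $Q(1-\Delta)^{-1}$ is Hilbert–Schmidt, hence so is $\mathcal K$. Also $\mathcal K\ge0$, and $\mathcal Kf=0$ forces $f$ to be constant, hence zero. The eigenfunctions are Schwartz by elliptic regularity.

Suppose $\mathcal Kf=\mu f$ with $\mu\ge1$ and $f\ne0$. Put $u=H^{-1}Qf$. Then $u\perp Q$, $Qu=\mu f$, and $Hu-\mu^{-1}Q^2u\in\mathbb RQ$. Since $L_+=2(H-Q^2)$, (D) gives $\mu=1$ and $L_+u\in\mathbb RQ$. Scaling the equation for $Q$ gives $L_+Q_1=-2Q$, so $u\in\operatorname{span}(\partial_1Q,\partial_2Q,Q_1)$. Conversely, these three functions are orthogonal to $Q$ and yield eigenfunctions with eigenvalue 1.

Finally, $\langle V,QQ_1\rangle=\frac14\|Q\|_4^4=\zeta\ne0$. Thus $\Sigma^\perp\cap\ker(1-\mathcal K)=\{0\}$, and compactness gives $q<1$. ∎

Define
$$\mathcal D=\prod_{j\ge4}(1-\mu_j)e^{\mu_j},\qquad r(s)=\int\phi(x)^2\big(e^{-sH}(x,x)-\phi(x)^2\big)\,dx,$$
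$$c_*=\frac1{2\pi}+\int_0^\infty\Big(r(s)-\frac{1\{s<2\zeta\}}{2\pi s}\Big)ds .$$
The integral converges because $r(s)=(2\pi s)^{-1}+O(1)$ near zero and $r$ decays exponentially. The constant in the theorems is
$$C_*=\frac{\|Q\|_1^2\,\|Q\nabla Q\|_2^2\,\|QQ_1\|_2}{8\zeta^2(\pi e)^{3/2}\sqrt{\mathcal D}}\;e^{\zeta c_*}.\tag{2.1}$$

## 3. Transfer operators

All estimates hold for small $h$, uniformly in $z$. Write $\mathcal H=L^2(\Lambda)$, $\delta_x=v^{-1}1_{\{x\}}$ and $m_1=\lfloor1/h\rfloor$. Pairings are bilinear. Smooth functions in lattice formulas are restricted to $\Lambda$.

To compare with the continuum, we identify lattice functions with step functions on the cells of $\Lambda$. Lattice operators are extended by first averaging over cells. For complex $W\in L^\infty(\mathbb R^2)$, we define $\mathsf T_W$ using the cell averages of $W$.

Let $w(x)=(1+|x|)^{3/2}$ and $\mathcal B_\pm=L^2(w^{\pm2})$. These Hilbert spaces are dual to each other, and $1\in\mathcal B_-$. **The norm of an operator means the largest of its norms on $\mathcal B_+$, $L^2$ and $\mathcal B_-$.** Convolution with a function $p$ has norm at most $\|wp\|_1$.

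Let $p_k(x-y)$ be the kernel of $P^k$. For $0\le kh\le3$,
$$\|wp_k\|_1\le C,\qquad \|wp_k\|_\infty+\|wp_k\|_2^2\le\frac{C}{(k+1)h}.\tag{3.1}$$
The first bound follows from the second moment. For the second, split the walk into two halves and use (A) and $w(x+y)\le C(w(x)+w(y))$. For bounded $W$ and $kh\le3$ we also have
$$\mathsf T_W^k(x,y)=p_k(x-y)(1+O(kh)).\tag{3.2}$$

If $kh\to s>0$, then (A) and the second moment show that $wp_k$ converges in $L^1\cap L^2$ to $w$ times the heat kernel. Hence $P^k\to e^{s\Delta/2}$, both in norm and as operators from $L^2$ to $L^\infty$.

**Lemma 5.**

*(a) If $kh\to s>0$, then $\mathsf T_W^k\to e^{s(\Delta/2+W)}$ in norm, uniformly for $W$ in bounded subsets of $L^\infty$.*

*(b) There are a complex $L^\infty$-ball $\mathcal O$ around $V$ and analytic maps $\lambda_h:\mathcal O\to\mathbb C$ and $\phi_h:\mathcal O\to\mathcal B_+\cap L^\infty$, with $\int\phi_h(W)^2=1$, such that*
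$$\big\|e^{-kh\lambda_h(W)}\mathsf T_W^k-\phi_h(W)\otimes\phi_h(W)\big\|\le Ce^{-ckh}\qquad(k\ge0).$$
*As $h\to0$, these maps converge uniformly on $\mathcal O$ to the eigenvalue and eigenfunction of $\frac12\Delta+W$ that continue $(\frac12,\phi)$.*

*(c) For each compact $\mathcal F\subset\Sigma\setminus\{0\}$ there are $c,C>0$ such that $\|\mathsf T_W^k\|\le Ce^{(1/2-c)kh}$ for all $k$, all small $h$, and all $W$ within distance $c$ of $V+i\mathcal F$.*

*Proof.* (a) Write each inner factor $e^{hW}$ as $1+h(W+O(h))$ and expand. The term of order $j$ has norm at most $C^{j+1}/j!$. Up to $o(1)$ it equals
$$h^j\sum_{k_0+\dots+k_j=k,\ k_i\ge1} P^{k_0}WP^{k_1}\cdots WP^{k_j}.$$
By dominated convergence, this tends to the corresponding term of the Dyson series.

(b), (c) Let $W=V+if$ with $f\in\Sigma$. The heat semigroup grows at most polynomially on each of our three spaces, so $e^{\Delta/2}$ has spectral radius at most 1. By Duhamel's formula, $e^{\Delta/2+W}-e^{\Delta/2}$ is compact from $\mathcal B_-$ to $\mathcal B_+$. Thus the spectrum of $e^{\Delta/2+W}$ outside the unit disc consists of isolated eigenvalues of finite multiplicity. Their generalized eigenfunctions lie in $\mathcal B_+$, so this part of the spectrum is the same on all three spaces.

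If $f=0$, the top eigenvalue $e^{1/2}$ is simple. If $f\ne0$, the spectral radius is less than $e^{1/2}$. Otherwise $\frac12\Delta+W$ would have an eigenvalue with real part at least $\frac12$. Taking the real part of the quadratic form shows that the eigenfunction is a multiple of $\phi$. Then $f$ is constant, a contradiction.

Now apply (a) and the Riesz functional calculus to $\mathsf T_W^{m_1}$. This gives (c). For $W$ near $V$ it gives a simple leading eigenvalue, a uniform gap, and a rank-one projection. The eigenvalue and projection are analytic in $W$ and converge uniformly. The projection is symmetric, so it has the form $\phi_h(W)\otimes\phi_h(W)$.

The operator $\mathsf T_W$ acts on $\phi_h(W)$ by a scalar. This scalar tends to 1, because $\mathsf T_W^{m_1}$ and $\mathsf T_W^{m_1+1}$ have the same limit. At $W=V$ it is real, hence positive. By continuity on $\mathcal O$ it equals $e^{h\lambda_h(W)}$, where $m_1h\lambda_h(W)$ is the principal logarithm of the leading eigenvalue of $\mathsf T_W^{m_1}$.

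It remains to treat the $L^\infty$ norm. The eigenvalue equation, (3.1) and (3.2) show that $\phi_h$ is bounded and analytic with values in $L^\infty$. They also give $\|\phi_h-P^k\phi_h\|_\infty\le Ckh$ for $kh\le1$, and the same holds in the continuum. Letting $kh\to\varepsilon$ and then $\varepsilon\to0$ proves convergence in $L^\infty$. ∎

Put $\rho_h=\phi_h^2$. First-order perturbation theory gives $d\lambda_h(W)g=\langle\rho_h(W),g\rangle$. In the continuum, the derivative of $\rho$ at $V$ is $2\phi H^{-1}\phi=\mathcal K/\zeta$. By Cauchy's estimates, the derivatives of $\lambda_h$ and $\rho_h$ also converge near $V$.

**Lemma 6.** *For small $h$, the system (1.2) has a unique real solution in a fixed neighbourhood of $(V,\zeta,0)$. It depends continuously on $z$ and tends to $(V,\zeta,0)$ as $h\to0$. The distance from any point of this neighbourhood to the solution is at most $C$ times the residual of (1.2) at that point.*

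*Proof.* Consider the map
$$(W,\beta,\theta)\mapsto\big(W-\beta\rho_h(W)-\theta\cdot\nabla V,\ \ \zeta\langle\rho_h(W),\rho_h(W)\rangle-1,\ \ \langle\rho_h(W),\nabla V\rangle\big)$$
on $L^\infty(\mathbb R^2)\times\mathbb R^3$. At any zero, $W$ is automatically a lattice function. Near $(V,\zeta,0)$, the map converges in $C^1$ to its continuum version, which vanishes at that point. By the inverse function theorem, it suffices to show that the continuum derivative there is invertible.

The operator $\mathcal K$ is compact on $L^\infty$ and maps it into $L^2$. So the derivative is a compact perturbation of the identity. A vector $(g,b,\theta)$ in its kernel satisfies
$$(1-\mathcal K)g=b\phi^2+\theta\cdot\nabla V,\qquad \mathcal Kg\perp\Sigma.$$
In particular $g\in L^2$. Pairing with $e_1,e_2,e_3$ gives $b=0$ and $\theta=0$. Then $g=\mathcal Kg\perp\Sigma$, so $g=0$ by Lemma 4. ∎

Since $\langle\phi^2,V\rangle=1$, it follows that $\mathcal I_h(z)\to\frac12$.

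## 4. The tilted walk

From now on, $T$ and $h$ are as in Theorem 2. By (A), $T\sim2\zeta t$ and $h\to0$. We allow $z=z_n$ to be arbitrary, so all limits are uniform in $z$. Let $(W,\beta,\theta)$ solve (1.2), and put
$$\lambda=\lambda_h(W),\quad\psi=\phi_h(W),\quad\rho=\psi^2,\quad A=e^{-h\lambda}\mathsf T_W,\quad\Pi=\psi\otimes\psi,\quad N_k=A^k-\Pi .$$

Let $\mathbb P_\Lambda$ be the infinite measure governing the walk $(X_1,\dots,X_n)$ when $X_1$ has mass $v$ at each site. A *block* is an interval $I\subset\{1,\dots,n\}$, and its *duration* is $h|I|$. Put
$$\ell_I=h\sum_{k\in I}\delta_{X_k},\qquad\bar\ell_I=\ell_I-h|I|\rho .$$
We omit $I$ when it is the whole interval. Then $G_n=(\|\ell\|_2^2-\mathbb E\|\ell\|_2^2)/2T$. Define
$$\mathbf f_h=(\zeta\rho,\partial_1V,\partial_2V),\qquad\mathbf Z=(Z_0,Z_1,Z_2)=\langle\bar\ell,\mathbf f_h\rangle,\qquad y(f)=\sqrt{\zeta/T}\,\langle\bar\ell,f\rangle .$$
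Note that $\mathbf f_h\to\mathbf f$ uniformly. The tilted measure is $\mathbb M=e^{\langle\ell,W\rangle-\lambda T}\,\mathbb P_\Lambda$. By (1.2),
$$\mathbb P_\Lambda=e^{-T\mathcal I_h(z)}e^{-\langle\bar\ell,W\rangle}\,\mathbb M,\qquad\langle\bar\ell,W\rangle=\tfrac\beta\zeta Z_0+\theta_1Z_1+\theta_2Z_2.\tag{4.1}$$

For a function $\Phi$ of the positions in a block of size $m$, define an operator $[\Phi]$ by
$$\langle g,[\Phi]f\rangle=\int_{\Lambda^m} g(x_1)\,\Phi(x_1,\dots,x_m)\prod_{k<m}A(x_k,x_{k+1})\,f(x_m).$$
For functions of adjacent blocks, $[\Phi\Psi]=[\Phi]A[\Psi]$. If $|\Phi|\le\Psi$, then $\|[\Phi]\|\le\|[\Psi]\|$. On the whole interval, $\mathbb M(\Phi)=\langle b,[\Phi]b\rangle$ with $b=e^{h(W-\lambda)/2}$. Finally, $\mathbb E_*\Phi=\langle\psi,[\Phi]\psi\rangle$ is the expectation for a stationary Markov chain with marginal $\rho$.

### 4.1. Renormalization

Let $D$ send a scalar function $f$ to the $\mathcal H$-valued function $x\mapsto f(x)(\delta_x-\rho)$. Scalar operators act on such functions in the variable $x$. Thus
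$$(A^kDf)(x,y)=A^k(x,y)f(y)-(A^kf)(x)\rho(y).$$
For $kh\le3$, (3.2) bounds the norm of $A^kD$ by $C\|wp_k\|_2+C$. Also $\Pi D=\Pi A^{m_1}D$, and $N_kD=N_{k-m_1}A^{m_1}D$ for $k\ge m_1$. Hence
$$\|\Pi D\|\le C,\qquad\|N_kD\|\le\frac{Ce^{-ckh}}{\sqrt{(k+1)h}},\qquad\Pi D\Pi=0.\tag{4.2}$$
The last identity holds because $\int\psi(x)^2(\delta_x-\rho)\,dx=0$.

Let $\omega_k=N_kD\psi$, so that $\omega_k(x,y)=N_k(x,y)\psi(y)$. If $kh\to s>0$, then
$$\omega_k\to\big(e^{-sH}(x,y)-\phi(x)\phi(y)\big)\phi(y)\quad\text{in }\mathcal B_+\otimes L^2.\tag{4.3}$$
Indeed, $\omega_k$ is $N_{k-j}$ applied to $A^j(x,y)\psi(y)$. Take $jh\to\varepsilon$. By (3.1) and (3.2), replacing $A^j(x,y)$ by $p_j(x-y)$ costs $O(\sqrt\varepsilon)$, and likewise in the continuum. The resulting expression converges by Lemma 5. Now let $\varepsilon\to0$.

**Lemma 7.** *Let $U=\frac\zeta{2T}\big(\|\bar\ell\|_2^2-\mathbb E_*\|\bar\ell\|_2^2\big)$. Then, with a deterministic error,*
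$$\zeta(G_n-t)=Z_0+U+\zeta c_*+o(1).$$

*Proof.* Since $\zeta\|\rho\|_2^2=1$, we have $\frac\zeta{2T}\|\ell\|_2^2=\frac T2+Z_0+\frac\zeta{2T}\|\bar\ell\|_2^2$. Put $r_k=\int\rho(x)N_k(x,x)$. Then
$$\frac{\mathbb E_*\|\bar\ell\|_2^2-\mathbb E\|\ell\|_2^2}{2T}=\frac h2\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)\big(r_{|k|}-p_{|k|}(0)\big).\tag{4.4}$$

By (3.2), $r_k-p_k(0)=O(1)$ for $kh\le3$. Also $r_k=\langle\omega_j,\omega_{k-j}\rangle$ with $j=\lfloor k/2\rfloor$. So $|r_k|\le Ce^{-ckh}$ for $kh\ge1$, and $r_k\to r(s)$ when $kh\to s>0$. By (A),
$$h\sum_{n/t<k<n}(1-k/n)\,p_k(0)=\mathfrak s-\frac1{2\pi}+o(1).$$
The cutoff $k=n/t$ corresponds to $kh=T/t\to2\zeta$. By dominated convergence, (4.4) equals $c_*-\mathfrak s+o(1)$. Finally, $T/2-\zeta\mathfrak s=\zeta t$. ∎

### 4.2. Linear functionals

For a bounded complex function $g$ on $\Lambda$, let $A_g=e^{-h\lambda}\mathsf T_{W+g}$. On a block $I$ of size $m$,
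$$\big[T^{-1}\langle\ell_I,V\rangle e^{\langle\ell_I,g\rangle}\big]=\frac1n\sum_{k=0}^{m-1}e^{hg/2}A_g^k\,V\,A_g^{m-1-k}e^{hg/2}.\tag{4.5}$$
Multiplication by $V$ maps $\mathcal B_-$ to $\mathcal B_+$. Hence $\widetilde{\mathbb M}=T^{-1}\langle\ell,V\rangle\,\mathbb M$ is a finite measure. For small $\|g\|_\infty$, (4.5) and Lemma 5(b) give
$$\widetilde{\mathbb M}\big(e^{\langle\bar\ell,g\rangle}\big)=d_n(g)\,e^{T\Theta(g)},\qquad\Theta(g)=\lambda_h(W+g)-\lambda-\langle\rho,g\rangle.\tag{4.6}$$
Here $|d_n(g)|\le C$, and $d_n(g)\to\|\phi\|_1^2$ as $n\to\infty$ and $g\to0$. Taylor's formula gives
$$\Theta(g)=\frac1{2\zeta}\langle g,\mathcal Kg\rangle+\big(o(1)+O(\|g\|_\infty)\big)\|g\|_\infty^2.\tag{4.7}$$

Let $L$ be the empirical measure of $X_1,\dots,X_n$. Let $\mathcal N_\delta$ be the set of probability measures $\nu$ on $\mathbb R^2$ with $\|\nu-\phi^2\|_{H^{-2}}\le\delta$, and put $\mathcal G_\delta=\{L\in\mathcal N_\delta\}$. The set $\mathcal N_\delta$ contains a weak neighbourhood of $\phi^2$ defined by finitely many smooth test functions. Chernoff's bound with (4.6) and (4.7) therefore gives
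$$\widetilde{\mathbb M}(\mathcal G_\delta^c)\le C_\delta e^{-c_\delta T}.\tag{4.8}$$

Bisect $\{1,\dots,n\}$ repeatedly, as evenly as possible, and call the four blocks of the second generation *quarters*. For small $\delta$, a path in $\mathcal G_\delta$ spends at least $7/8$ of its time in a fixed disc. Hence there is $c_0>0$ such that, for all small $\delta$,
$$\mathcal G_\delta\subset\mathcal G:=\{\langle\ell_I,V\rangle\ge c_0T\text{ for each quarter }I\}.$$
For $u\in\mathbb R$, define the local measure
$$\mathbb M_u=T^{3/2}\,1_{\mathcal G}\,1\{|\mathbf Z-(u,0,0)|_\infty\le1\}\,\mathbb M .$$

**Lemma 8.** *For each quarter $I$ there is a kernel $\mathsf R_I\ge0$, with $\|\mathsf R_I\|_{\mathcal B_-\to\mathcal B_+}\le C$, that has the following property. If $\Phi\ge0$ does not depend on $(X_k)_{k\in I}$, then for every $u$, $\mathbb M_u(\Phi)$ is at most the integral obtained from $\mathbb M(\Phi)$ by replacing the kernel $A^{|I|-1}$ across $I$ with $\mathsf R_I$.*

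*Proof.* By (4.7), there is $s_1>0$ such that $\operatorname{Re}\Theta(is\cdot\mathbf f_h)\le-c|s|^2$ for $s\in\mathbb R^3$ with $|s|\le s_1$. Choose a Schwartz function $\chi\ge1_{[-1,1]^3}$ whose Fourier transform is supported in this ball. The density of $\mathbb M_u$ with respect to $\mathbb M$ is at most
$$CT^{3/2}\cdot T^{-1}\langle\ell_I,V\rangle\,\chi(\mathbf Z-(u,0,0)).$$
Fix the positions outside $I$ and at its two ends, apply Fourier inversion to $\chi$, and integrate out the interior of $I$. This proves the domination with
$$\mathsf R_I(x,y)=CT^{3/2}\int_{|s|\le s_1}|\mathsf K_s(x,y)|\,ds,$$
where $\mathsf K_s$ is the operator (4.5) with $g=is\cdot\mathbf f_h$.

Each term of (4.5) contains $A_g^{m_1}V$ or $VA_g^{m_1}$. By (3.1) and (3.2), these have bounded Hilbert–Schmidt norm from $\mathcal B_-$ to $\mathcal B_+$. So $\mathsf K_s$ has Hilbert–Schmidt norm at most $Ce^{-cT|s|^2}$. Taking the absolute value of a kernel preserves this norm. Integrating over $s$ finishes the proof. ∎

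When using this lemma, we estimate operators to the right of $\mathsf R_I$ on $\mathcal B_-$ and operators to its left on $\mathcal B_+$. In particular,
$$\mathbb M_u(1)\le C,\qquad\mathbb M_u(\Phi)\le C\|[\Phi]\|\quad\text{if $\Phi\ge0$ is a function of one quarter.}\tag{4.9}$$

## 5. The quadratic term

For $K\ge0$, let $F=1-\sum_{j\le K}e_j\otimes e_j$ on $\mathcal H$. For $n\ge n_0(K)$ we have $\|F\|\le2$. Put
$$R_K=\frac\zeta{2T}\big(\langle\bar\ell,F\bar\ell\rangle-\mathbb E_*\langle\bar\ell,F\bar\ell\rangle\big).$$
By Lemma 5,
$$\mathbb E_*y(e_j)^2=\zeta h\sum_{|k|<n}(1-|k|/n)\langle e_j\psi,N_{|k|}e_j\psi\rangle\to\mu_j.$$
Therefore, with a deterministic error,
$$U=\tfrac12\sum_{j\le K}\big(y(e_j)^2-\mu_j\big)+R_K+o(1).\tag{5.1}$$

For a block $I$ of size $m$ and duration $\tau$, let $M^p_{I,F}=[(F\bar\ell_I)^{\otimes p}]$. This operator maps scalar functions to $\mathcal H^{\otimes p}$-valued functions.

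**Lemma 9.** *There is a constant $C$, independent of $K$ and $\eta$, such that for $n\ge n_0(K,\eta)$:*

*(a) $\|M^p_{I,F}\|\le(Cp\tau)^{p/2}$ for all $p\ge1$.*

*(b) If $0<\eta\le1$ and $K\ge K_0(\eta)$, then $\|M^p_{I,F}\|\le(Cp\eta\tau)^{p/2}$ for $1\le p\le\eta\tau$.*

*Proof.* Let $D_F=(1\otimes F)D$. Order the $p$ times in the tensor power. Permutations of tensor factors are isometries, so
$$\|M^p_{I,F}\|\le p!\,h^p\sum_{k_0+\dots+k_p=m-1}\|A^{k_0}D_FA^{k_1}\cdots D_FA^{k_p}\|.\tag{5.2}$$
Here each $D_F$ creates a new tensor factor and acts as the identity on the existing ones.

Put $\eta_n=h\sum_{k\ge0}\|N_kD_F\Pi\|$. By (4.2), $\eta_n\le C$. Moreover, $\|N_kD_F\Pi\|\le C\|(1\otimes F)\omega_k\|_{\mathcal B_+\otimes\mathcal H}$. By (4.3), dominated convergence and the completeness of $(e_j)$,
$$\lim_{K\to\infty}\limsup_n\eta_n=0.\tag{5.3}$$

Suppose first that $p\le\tau$. Expand each $A^{k_i}$ in (5.2) as $\Pi+N_{k_i}$, obtaining $2^{p+1}$ words. The word with no $\Pi$ contributes at most $p!\,C^p$. Words with two consecutive $\Pi$'s vanish, by (4.2).

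Every other word has $j+1$ letters $\Pi$, for some $0\le j\le p/2$. At least $j$ of them are immediately preceded by a factor $N_kD_F$. Once the $p-j$ indices of the letters $N$ are fixed, there are at most $\binom{m-1+j}{j}\le(2m)^j/j!$ choices for the remaining indices. Use $\Pi=\Pi^2$ to separate the factors, and sum freely over the indices of the letters $N$. The word then contributes at most
$$p!\,C^p\,\frac{(2\eta_n\tau)^j}{j!}.$$
For $x\ge p$ and $j\le p/2$, we have $x^j/j!\le(x/p)^{p/2}e^p$. Hence
$$\|M^p_{I,F}\|\le\big(Cp(\eta_n\tau+p)\big)^{p/2}.$$
With (5.3) this proves (b). It also proves (a) for $p\le\tau$.

If $\tau<p\le m$, insert $1\le e^p\prod_{i<p}e^{-pk_i/m}$ in (5.2). By (4.2),
$$h\sum_{k\ge0}e^{-pk/m}\|A^kD_F\|\le C\sqrt{\tau/p},$$
which gives (a). If $p>m$, use the deterministic bound $\|F\bar\ell_I\|_2\le Cm\sqrt h\le C\sqrt{p\tau}$. ∎

Suppose a block $I'$ starts $k\ge1$ steps after a block $I$ ends. Reversing time in $I$ gives
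$$\big[\langle\bar\ell_I,F\bar\ell_{I'}\rangle^p\big]=(M^p_{I,1})^{\top}(A^k\otimes1)\,M^p_{I',F}.\tag{5.4}$$

**Lemma 10.** *Let $\Xi_1,\dots,\Xi_N$ be real functions of consecutive blocks, each of duration at least $\frac12$. Suppose that $\mathbb E_*\Xi_i=0$ and $\|[\cosh\Xi_i]\|\le C_1$. Then $\|[\cosh(N^{-1/2}\sum_i\Xi_i)]\|\le C(C_1)$.*

*Proof.* For $|\varepsilon|\le1$ we have $|e^{\varepsilon x}-1|\le2|\varepsilon|\cosh x$ and $|e^{\varepsilon x}-1-\varepsilon x|\le2\varepsilon^2\cosh x$. So, if the $i$-th block has size $m$,
$$[e^{\varepsilon\Xi_i}]A=A^m+E_i,\qquad\|E_i\|\le C|\varepsilon|,\qquad\|\Pi E_i\Pi\|\le C\varepsilon^2.$$

On $\ker\Pi$ use the equivalent norm $\sup_ke^{ckh}\|A^kf\|$. In this norm $A^m$ contracts by a factor $e^{-c/2}$. In the decomposition $\mathbb R\psi\oplus\ker\Pi$, the components of $A^m+E_i$ have norms bounded by the entries of
$$\begin{pmatrix}1+C\varepsilon^2&C|\varepsilon|\\ C|\varepsilon|&e^{-c/2}+C|\varepsilon|\end{pmatrix}.$$
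This symmetric matrix has Euclidean norm at most $1+C'\varepsilon^2$. Multiply over the blocks and take $\varepsilon=\pm N^{-1/2}$. ∎

**Proposition 11.** *For every $\varepsilon>0$ there are $K_0$ and $c>0$ such that, for $K\ge K_0$ and all large $n$,*
$$\sup_u\mathbb M_u(|R_K|^p)\le(\varepsilon p)^p\qquad\text{for all even }p\text{ with }2\le p\le cT.$$

*Proof.* Stop the bisection at generation $J$, where $2^J\le T<2^{J+1}$. Fix $j_0\ge2$. Then $(T/\zeta)R_K$ is the sum of the following terms, each centred by its $\mathbb E_*$-mean:

1. $\langle\bar\ell_I,F\bar\ell_{I'}\rangle$, for each unordered pair of distinct blocks of generation $j_0$;
2. $\langle\bar\ell_{I^-},F\bar\ell_{I^+}\rangle$, for each block $I$ of generation $j_0\le j<J$, with halves $I^\pm$;
3. $\frac12\langle\bar\ell_I,F\bar\ell_I\rangle$, for each block $I$ of generation $J$.

We estimate their norms in $L^p(\mathbb M_u)$.

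*Type 1.* Each term involves at most two quarters. Apply Lemma 8 to an unused quarter, and use (5.4) with $\mathsf R$ inserted at that quarter. By Lemma 9, the uncentred term has norm at most $Cp\sqrt\eta\,T$, provided $K\ge K_0(\eta)$ and $p\le\eta2^{-j_0-1}T$ is even. The same bound holds under $\mathbb E_*$, which controls the mean.

*Type 2.* By (5.4) and Lemma 9(a), each centred term $\Xi$ of generation $j$ satisfies $\|[\cosh(\Xi/(C2^{-j}T))]\|\le C$. Apply Lemma 10 and (4.9) within each quarter. The sum over generation $j$ then has norm at most $Cp\,2^{-j/2}T$.

*Type 3.* These blocks have duration between $\frac12$ and $3$, and $\langle\bar\ell_I,F\bar\ell_I\rangle=\|\ell_I\|_2^2+O_K(1)$. If $\Phi\ge0$ depends only on the increments in such a block, of size $m$, then (3.2) and Hölder's inequality give
$$\|[\Phi]\|\le C\,\mathbb E\big(\Phi\,w(X_m-X_1)\big)\le C(\mathbb E\Phi^4)^{1/4}.$$
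By (B), it follows that $\|[\cosh(c(\|\ell_I\|_2^2-\mathbb E\|\ell_I\|_2^2))]\|\le C$. In particular, the free and stationary means of $\|\ell_I\|_2^2$ differ by $O(1)$. Thus each centred term satisfies $\|[\cosh(\Xi/C_K)]\|\le C$. By Lemma 10 and (4.9), their sum has norm at most $C_Kp\sqrt T$.

Altogether,
$$\|R_K\|_{L^p(\mathbb M_u)}\le p\,\big(C4^{j_0}\sqrt\eta+C2^{-j_0/2}+C_KT^{-1/2}\big),$$
with $C$ independent of $K$. Choose $j_0$ large, then $\eta$ small, then $K$ large, and finally $n$ large. ∎

## 6. The Laplace integral

Let $\mathsf g_j$ be independent standard normal variables, and put
$$\mathcal Y(f)=\sum_j\sqrt{\mu_j}\,\langle f,e_j\rangle\,\mathsf g_j,\qquad\mathcal U=\tfrac12\sum_j\mu_j(\mathsf g_j^2-1).$$
Let $\mathsf P_0$ be the law of $(\mathsf g_j)$ conditioned on $\mathcal Y(\mathbf f)=0$, multiplied by the density of $\zeta^{-1/2}\mathcal Y(\mathbf f)$ at zero. To describe this finite measure, put
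$$a=\frac{\|\partial_1V\|_2^2}{\zeta}=\frac{\|Q\nabla Q\|_2^2}{2\zeta},\qquad a'=\frac{\langle V,e_3\rangle}{\sqrt\zeta}=\frac{\sqrt\zeta}{\|QQ_1\|_2}.$$
Sample $(\mathsf g_j)_{j\ge4}$ freely, set $\mathsf g_1=\mathsf g_2=0$, and solve $\mathcal Y(V)=0$ for $\mathsf g_3$. Then $\mathsf P_0$ is this law weighted by $(2\pi)^{-3/2}(aa')^{-1}e^{-\mathsf g_3^2/2}$. Hence the series for $\mathcal U$ converges $\mathsf P_0$-almost everywhere, and
$$\mathsf P_0(e^{\mathcal U})=(2\pi e)^{-3/2}(aa')^{-1}\mathcal D^{-1/2}.\tag{6.1}$$

**Lemma 12.** *Fix $K$ and restrict $\mathbf Z$ to a bounded box. The law of $(\mathbf Z,(y(e_j))_{j\le K})$ under $T^{3/2}\widetilde{\mathbb M}$ converges weakly to $\|\phi\|_1^2$ times the product of Lebesgue measure and the $\mathsf P_0$-law of $(\mathcal Y(e_j))_{j\le K}$.*

*Proof.* Let $f\in\operatorname{span}(e_1,\dots,e_K)$, and let $\chi\in L^1(\mathbb R^3)$ have compactly supported Fourier transform. Then
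$$T^{3/2}\widetilde{\mathbb M}\big(\chi(\mathbf Z)e^{iy(f)}\big)=\frac1{(2\pi)^3}\int\hat\chi(s/\sqrt T)\,\widetilde{\mathbb M}\big(e^{iy(f+\zeta^{-1/2}s\cdot\mathbf f_h)}\big)\,ds .$$
Take $s_1$ small. The region $|s|>s_1\sqrt T$ contributes an exponentially small amount, by (4.5) and Lemma 5(c). On the remaining region, (4.6) and (4.7) give pointwise convergence and the bound $Ce^{-c|s|^2}$. So the limit is
$$\frac{\|\phi\|_1^2\,\hat\chi(0)}{(2\pi)^3}\int\mathbb Ee^{i\mathcal Y(f+\zeta^{-1/2}s\cdot\mathbf f)}\,ds=\|\phi\|_1^2\Big(\int\chi\Big)\mathsf P_0\big(e^{i\mathcal Y(f)}\big).$$
Apply this to $\chi(x)=\chi_0(x)e^{i\sigma\cdot x}$, where $\chi_0$ is fixed, strictly positive, integrable and band-limited. Lévy's continuity theorem completes the proof. ∎

**Proposition 13.** *For every sufficiently small $\delta>0$,*
$$T^{3/2}\,\mathbb M\big(e^{-\langle\bar\ell,W\rangle};\ G_n\ge t,\ \mathcal G_\delta,\ |Z_1|\le1,\ |Z_2|\le1\big)\to4\|\phi\|_1^2\,e^{\zeta c_*}\,\mathsf P_0(e^{\mathcal U}).$$

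*Proof.* We split the integral according to $Z_0$, using a large cutoff $u_0$.

*The region $|Z_0|\le u_0$.* Here $\langle\bar\ell,W\rangle=Z_0+o(1)$ and $T^{-1}\langle\ell,V\rangle=1+o(1)$, so we may replace $\mathbb M$ by $\widetilde{\mathbb M}$. Express the event $G_n\ge t$ by Lemma 7 and (5.1). For fixed $\varepsilon>0$, Proposition 11 with $p=2$ makes the contribution of $\{|R_K|>\varepsilon\}$ arbitrarily small when $K$ is large.

We may therefore replace $R_K$ by $\pm\varepsilon$ to get upper and lower bounds. Remove $\mathcal G_\delta$ by (4.8) and apply Lemma 12. Letting $K\to\infty$ and then $\varepsilon\to0$ shows that this region contributes, in the limit,
$$4\|\phi\|_1^2\int_{-u_0}^{u_0}e^{-u}\,\mathsf P_0(u+\mathcal U+\zeta c_*\ge0)\,du .$$
As $u_0\to\infty$, this tends to the claimed value.

*The region $Z_0>u_0$.* By (4.1) and (4.9), it contributes at most $Ce^{-u_0/2}$.

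*The region $Z_0<-u_0$.* On $\mathcal G_\delta$ we have $|Z_0|\le C\delta T$. Since $\beta/\zeta\to1$, it suffices to find $c>0$ such that, for small $\delta$ and large $u_0$,
$$\mathbb M_{-u}(G_n\ge t)\le Ce^{-(1+c)u}\qquad(u_0\le u\le C\delta T).\tag{6.2}$$

Choose $\varepsilon>0$ with $(1-3\varepsilon)/(q+\varepsilon)>1$. By Proposition 11 and Markov's inequality with $p=2\lceil u\rceil$, we can fix $K$ such that, for small $\delta$,
$$\mathbb M_{-u}(R_K>\varepsilon u)\le e^{-2u}.$$
On the rest of the event in (6.2), Lemma 7 and (5.1) give $\frac12\sum_{j\le K}y(e_j)^2\ge(1-\varepsilon)u-C$. Hence $y(f)\ge\sqrt{2(1-2\varepsilon)u}$ for some $f$ in a fixed finite net of unit vectors in $\operatorname{span}(e_1,\dots,e_K)$.

Write $f=f^\perp+\sigma\cdot\mathbf f$ with $f^\perp\perp\Sigma$. Put $f_h=f-\sigma\cdot\mathbf f_h$, so that $f_h\to f^\perp$ uniformly. On the support of $\mathbb M_{-u}$,
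$$|y(f)-y(f_h)|\le Cu/\sqrt T\le C\sqrt{\delta u}.$$
So for small $\delta$ we have $y(f_h)\ge\sqrt{2(1-3\varepsilon)u}$.

Now bound $\mathbb M_{-u}$ by $CT^{3/2}\chi(\mathbf Z+(u,0,0))\widetilde{\mathbb M}$, with $\chi$ as in Lemma 8 and $s_1$ small enough depending on $f$ and $\varepsilon$. Apply Fourier inversion, and then (4.6) and (4.7) with $g=x\sqrt{\zeta/T}f_h+is\cdot\mathbf f_h$. Since $\langle f^\perp,\mathcal Kf^\perp\rangle\le q$, for $0\le x\le c\sqrt T$ we obtain
$$\mathbb M_{-u}\big(e^{xy(f_h)}\big)\le CT^{3/2}\int e^{(q+\varepsilon)x^2/2-cT|s|^2}ds\le Ce^{(q+\varepsilon)x^2/2}.$$
Take $x=\sqrt{2(1-3\varepsilon)u}/(q+\varepsilon)$, which is admissible for small $\delta$. Chernoff's bound gives $Ce^{-(1-3\varepsilon)u/(q+\varepsilon)}$ for each $f$ in the net. This proves (6.2). ∎

## 7. Localization and proof of Theorem 2

Let $\nu^x$ denote the translate of a measure $\nu$ by $x$. In this section the walk $X_k=\sqrt h\,\Gamma^{-1/2}S_k$ has its original law.

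**Lemma 14.** *For every $\delta>0$ there is $c>0$ such that, for large $n$,*
$$\mathbb P\big(G_n\ge t,\ L^x\notin\mathcal N_\delta\text{ for all }x\big)\le e^{-(1/2+c)T}.$$

*Proof.* Fix $\varepsilon,r>0$. For a probability measure $\nu$, put
$$\sigma_\nu=\vartheta_r*\nu,\qquad f_\nu=\sqrt{\sigma_\nu+\varepsilon^2}-\varepsilon,$$
$$u_\nu=\tfrac12\vartheta_r*\log(\sigma_\nu+\varepsilon^2),\qquad V_\nu=-\tfrac12\big(\Delta u_\nu+|\nabla u_\nu|^2\big).$$
The function $u_\nu$ and each of its derivatives are bounded uniformly in $\nu$. Also $\|V_\nu-V_{\nu'}\|_\infty\le C\|\nu-\nu'\|_{H^{-2}}$. Jensen's inequality and integration by parts give
$$\langle\nu,V_\nu\rangle\ge\int\Big(\frac{|\nabla\sigma_\nu|^2}{4(\sigma_\nu+\varepsilon^2)}-\frac{\sigma_\nu|\nabla\sigma_\nu|^2}{8(\sigma_\nu+\varepsilon^2)^2}\Big)\ge\tfrac12\|\nabla f_\nu\|_2^2 .$$
We claim that
$$\mathbb P\big(\|\nabla f_L\|_2^2\ge1+\varepsilon\big)\le e^{-(1+\varepsilon)T/2+o(T)}.\tag{7.1}$$

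Call a step *big* if its length exceeds 1. This has probability $o(h)$. So the number $N$ of big steps among the first $n+1$ satisfies $\mathbb EC^N=e^{o(T)}$ for every fixed $C\ge1$. Condition on the times and values of the big steps. The other steps are then independent and symmetric, with covariance $h(\mathrm{Id}+o(1))$ and third absolute moment $o(h)$.

By Taylor's formula, the factor $\exp\{u_\nu(X_{k+1})-u_\nu(X_k)+hV_\nu(X_k)\}$ has conditional mean $e^{o(h)}$, given the past, at each small step. At a big step it is bounded. Multiplying these factors gives, uniformly in $\nu$,
$$\mathbb E\big(e^{T\langle L,V_\nu\rangle}\mid\text{big steps}\big)\le C^{N+1}e^{o(T)}.\tag{7.2}$$

By Doob's exponential inequality, the partial sums of the small steps stay within distance $T^2$ of zero, except with probability $Ce^{-cT^2}$. The path then lies in $N+1$ discs of radius $T^2$ determined by the big steps.

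Next we use Maurey's sampling argument: sample $k$ points from $L$ and round them to $k^{-1}\mathbb Z^2$. This shows that $L$ is within $\varepsilon_k$ in $H^{-2}$ of one of at most $(Ck^2(N+1)T^4)^k$ measures determined by the big steps, where $\varepsilon_k\to0$. Apply (7.2) and Markov's inequality to each of these measures, sum, and average over the big steps. Letting $n\to\infty$ and then $k\to\infty$ proves (7.1).

By (C), for small $r$ the event $G_n\ge t$ implies $\|\sigma_L\|_2^2\ge\zeta^{-1}-3\varepsilon$, outside a set of probability $e^{-T}$. Since $\sigma_L=f_L^2+2\varepsilon f_L$, we have $\|f_L\|_2\le1$ and $\|\sigma_L-f_L^2\|_2\le2\varepsilon$. If also $\|\nabla f_L\|_2^2<1+\varepsilon$ and $\varepsilon$ is small, then (D) shows that $\sigma_L$ is within $\delta/2$ in $L^2$ of a translate of $\phi^2$. This choice of $\varepsilon$ does not depend on $r$. Finally, take $r$ so small that $\|\nu-\sigma_\nu\|_{H^{-2}}\le\delta/2$ for all $\nu$. ∎

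*Proof of Theorem 2.* Let $m_\nu(x)=\langle\nu^x,\nabla V\rangle$, and define the translation-invariant functional
$$\mathcal J(\nu)=\tfrac14a^2T^2\,\mathrm{Leb}\{x:\ \nu^x\in\mathcal N_\delta,\ |m_\nu(x)|_\infty\le1/T\}.$$
There is $c'>0$ such that, for small $\delta$ and large $T$,
$$\mathcal J(\nu)\le1+C\delta\ \text{ for all }\nu,\qquad\mathcal J(\nu)\ge1-C\delta\ \text{ if some translate of $\nu$ lies in }\mathcal N_{c'\delta}.\tag{7.3}$$

To prove (7.3), we may assume $\nu\in\mathcal N_\delta$. Then $\nu^x\in\mathcal N_\delta$ forces $|x|\le C\delta$. On this disc the derivative of $m_\nu$ is $-a\,\mathrm{Id}+O(\delta)$. So $m_\nu$ is injective there, and a change of variables gives the upper bound.

If $\nu\in\mathcal N_{c'\delta}$, then $\nu^x\in\mathcal N_\delta$ on a disc $|x|\le c\delta$, and $|m_\nu(0)|\le Cc'\delta$. For small $c'$ and large $T$, the image of this disc contains $[-1/T,1/T]^2$. This gives the lower bound.

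Decompose Lebesgue measure on $\mathbb R^2$ over the lattices $\Lambda$ indexed by $z\in[0,1]^2$. By (1.2), $Z_i=\langle\ell,\partial_iV\rangle$ for $i=1,2$. Therefore
$$\mathbb E\big(\mathcal J(L);G_n\ge t\big)=\tfrac14a^2T^2\int_{[0,1]^2}\mathbb P_\Lambda\big(G_n\ge t,\ \mathcal G_\delta,\ |Z_1|\le1,\ |Z_2|\le1\big)\,dz .$$
By (4.1) and Proposition 13, this is asymptotic to
$$\sqrt T\,a^2\|\phi\|_1^2\,e^{\zeta c_*}\,\mathsf P_0(e^{\mathcal U})\int_{[0,1]^2}e^{-T\mathcal I_h(z)}\,dz .$$
By (6.1), $T\sim2\zeta t$ and $\|\phi\|_1^2=\|Q\|_1^2/2\zeta$, the factor in front of the integral is asymptotic to $C_*\sqrt t$.

Since $\mathcal I_h\to\frac12$ uniformly, the exceptional event of Lemma 14, applied with $c'\delta$, is negligible in comparison. Apply (7.3) and let $\delta\to0$. ∎

## 8. The explicit formulas

*Proof of Theorem 1.* The case $\alpha=0$ follows from $\mathcal I_h\to\frac12$. Let $\alpha>0$, and put
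$$\varepsilon_h=h+\mathbb E\min(|\xi|^2,h|\xi|^4).$$
Then $\varepsilon_h=o(h^\alpha)$ if $\alpha<1$, and $\varepsilon_h=O(h)$ if $\alpha=1$. By Poisson summation, lattice integrals of fixed Schwartz functions differ from their Lebesgue integrals by $O(h^N)$ for every $N$.

Restrict $V$ to $\Lambda$, and put $\lambda'=\lambda_h(V)$, $\psi'=\phi_h(V)$ and $\tilde\phi=e^{-hV/2}\phi$. Taylor's formula, symmetry of the steps, and $\frac12\Delta\phi=(\frac12-V)\phi$ give
$$(\mathsf T_V-e^{h/2})\tilde\phi=e^{hV/2}\big(P\phi-e^{h(1/2-V)}\phi\big)=O(h\varepsilon_h)\quad\text{in }L^2\cap L^\infty.\tag{8.1}$$
Pairing with $\psi'$ gives $\lambda'=\frac12+O(\varepsilon_h)$. By Lemma 5(b), the self-adjoint operator $\mathsf T_V$ has a gap of at least $ch$ below its top eigenvalue. Hence $\|\psi'-\tilde\phi\|_2=O(\varepsilon_h)$. Iterating (8.1) $m_1$ times, and using that $\mathsf T_V^{m_1}$ is bounded from $L^2$ to $L^\infty$, gives the same bound in $L^\infty$.

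So the residual of (1.2) at $(V,\zeta,0)$ is $O(\varepsilon_h)$. By Lemma 6,
$$\|W-V\|_\infty+\|\rho-\phi^2\|_2=O(\varepsilon_h).$$
Expanding $\lambda_h$ at $W$, and using $\zeta\|\rho\|_2^2=1$, we obtain
$$\lambda'=\lambda+\langle\rho,V-W\rangle+O(\varepsilon_h^2),$$
$$\langle\rho,V\rangle=\tfrac\zeta2\big(\|\rho\|_2^2+\|\phi^2\|_2^2-\|\rho-\phi^2\|_2^2\big)=1+O(\varepsilon_h^2).$$
Therefore $\mathcal I_h(z)=1-\lambda'+O(\varepsilon_h^2)$. For $\alpha<1$ this equals $\frac12+o(h^\alpha)$.

For $\alpha=1$, we have
$$\langle\tilde\phi,(\mathsf T_V-e^{h\lambda'})\tilde\phi\rangle=\langle\tilde\phi-\psi',(\mathsf T_V-e^{h\lambda'})\tilde\phi\rangle=O(h^3).$$
So $e^{h(\lambda'-1/2)}$ equals, up to $O(h^3)$, the ratio of the following two quantities:
$$\langle\phi,P\phi\rangle=1+\tfrac h2\langle\phi,\Delta\phi\rangle+\tfrac{h^2}{24}\mathbb E\|(\xi\cdot\nabla)^2\phi\|_2^2+o(h^2),$$
$$\langle\phi,e^{h(1/2-V)}\phi\rangle=1+\tfrac h2\langle\phi,\Delta\phi\rangle+\tfrac{h^2}8\|\Delta\phi\|_2^2+o(h^2).$$
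Since $\phi$ is radial, $\|(\xi\cdot\nabla)^2\phi\|_2^2=\frac38|\xi|^4\|\Delta\phi\|_2^2$. Hence
$$\mathcal I_h(z)=\frac12-h\,\frac{\mathbb E|\xi|^4-8}{64}\,\|\Delta\phi\|_2^2+o(h).$$

By (A), $\mathfrak s=\frac1{2\pi}\log t+o(1)$, so $e^{-T/2}\sim t^{-\zeta/2\pi}e^{-\zeta t}$. Also $Th^\alpha\sim(2\zeta t)^{1+\alpha}n^{-\alpha}$ and $\|\Delta\phi\|_2^2=\|\Delta Q\|_2^2/2\zeta$. Substituting in Theorem 2 proves Theorem 1. ∎

*Proof of Corollary 3.* Take a walk with bounded steps, and let $t_k\to\infty$. Since $G_n$ converges in law to $\gamma$ [LG1, R], we can choose increasing $n_k\ge t_k^3$ such that
$$\mathbb P(G_{n_k}\ge t_k)-e^{-2\zeta t_k}\le\mathbb P(\gamma\ge t_k)\le\mathbb P(G_{n_k}\ge t_k-1/k)+e^{-2\zeta t_k}.$$
Theorem 1 with $\alpha=1$ gives the tail of $\gamma$.

The inequality in (D), applied to $f=e^{-|x|^2/2}$, shows that $\zeta\le2\pi$. So $\frac12-\frac\zeta{2\pi}>-1$. The remaining claims follow from $\mathbb Ee^{s\gamma}=s\int_{\mathbb R}e^{st}\,\mathbb P(\gamma\ge t)\,dt$. ∎
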